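\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Faces of quasiadjunction and Bernstein ideals]
{Faces of quasiadjunction and Bernstein ideals of germs of plane curves:
a proof without integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cassou-Nogu\`es and Libgober
that the codimension one faces of quasiadjunction of a plane curve
singularity yield linear factors of every polynomial in its Bernstein ideal.
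We take one Laurent coefficient of the functional equation and use the fact
that the orders of a function on $\PP^1$ add up to zero.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a relation between two
invariants of a plane curve germ $f_1\cdots f_r=0$. One is the collection of
faces of quasiadjunction, which are polytopes in the unit cube of $\R^r$
coming from the abelian covers branched along the germ
(cf. \cite{charvar}, \cite{Hodge}). The other is the Bernstein ideal in
$\C[s_1,\dots,s_r]$. Cassou-Nogu\`es and Libgober proved in
\cite[Theorem 4.1]{CNL} that if $L=0$ is the hyperplane spanned by a
codimension one face, then $L(s_1+1,\dots,s_r+1)$ divides every element of
this ideal.

Their proof uses the method of Koll\'ar \cite[Theorem 10.6]{Kollar} and of
Ein, Lazarsfeld, Smith and Varolin \cite[Theorem B]{ELSV}. So does the
extension to all dimensions by Budur, van der Veer and Van Werde
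\cite[Theorem 1.4]{BVV}. In this method the ideals of quasiadjunction are
first described by square integrability. The functional equation is combined
with its complex conjugate and integrated by parts against a test function.
The resulting identity is carried from large values of $s$ towards the face
by analytic continuation, and one then compares the limits of its two sides.
For $r=1$ there are also proofs through the $V$-filtration (cf. \cite{BS})
and through periods on the Milnor fiber (cf. \cite{Blanco}).

The proof below takes place at a single value of $s$, and it uses no
integrals, limits or cohomology. A point of a face gives a multivalued
$2$-form with a pole of order exactly one along an exceptional curve
$E\cong\PP^1$ and of order at most one along all other curves. If $b(s)\ne0$,
the Leibniz rule shows that the residue of this form is the differential of
a function $g=\mathrm{const}\cdot\prod(t-p)^{\alpha_p}$ on $E$. But a
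nonconstant function of this type has a pole somewhere on $\PP^1$, and there
$dg$ has a pole of order greater than one.

Residues along exceptional curves have long been used to find roots of
Bernstein polynomials (cf. \cite{Loeser}, \cite{Blanco}), in combination
with nonvanishing results for twisted cohomology which go back to Deligne
and Mostow \cite{DM}. The closest work is that of Tan \cite[Theorem C]{Tan}.
By Green's formula and integration over tubes he shows that the Bernstein
ideal vanishes at $s$ if the residue of $f_1^{s_1}\cdots f_r^{s_r}dx\wedge dy$
has a nonzero twisted cohomology class. He applies this to the poles of the
topological zeta function, relying on estimates and a nonvanishing theorem
of Blanco. Our first two steps are a version of this obstruction, with a
numerator in the form and with a Laurent coefficient in place of the tube
integral. Our third step is the simplest case of the classical principle that
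a nonzero logarithmic form is not exact (cf. \cite{Deligne}). What we add is
the observation that the inequalities defining a face make the residue
logarithmic. Because of this, no nonvanishing theorem and no information
about the resolution graph are needed.

Section \ref{ideals} contains the definitions and, for completeness, a
verification of the standard inequalities describing the polytopes.
Section \ref{residues} contains the proof of the theorem and an example.

\section{Ideals of quasiadjunction and orders of forms}\label{ideals}

Let $\cO=\C\{x,y\}$, and let $\cC$ be a germ of a plane curve with reduced
equation $f=f_1\cdots f_r$, where the $f_i\in\cO$ are irreducible. For
$s\in\R^r$ we write $s\pm1=(s_1\pm1,\dots,s_r\pm1)$ and
$f^s=f_1^{s_1}\cdots f_r^{s_r}$. Two local branches of $f^s$ differ by a
nonzero constant factor, so the choice of a branch never affects an order of
vanishing.

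Fix an embedded resolution $\pi:Y\to(\C^2,0)$ of $\cC$ obtained by blowing up
points over the origin. Let $E_k$ be the components of $\pi^{-1}(\cC)$, that
is, the exceptional curves and the strict transforms of the branches. Let
$a_{i,k}$, $c_k$ and $e_k(\phi)$ be the orders along $E_k$ of the pullbacks
of $f_i$, of $dx\wedge dy$ and of a nonzero germ $\phi\in\cO$. The
\emph{order} of the form $\phi f^s dx\wedge dy$ along $E_k$ is
\[
 \nu_k(s,\phi)=\sum_i a_{i,k}s_i+e_k(\phi)+c_k .
\]
For the strict transform of $f_i=0$ this number is at least $s_i$. In local
coordinates $\sigma,\tau$ on $Y$ such that
$\pi^{-1}(\cC)\subseteq\{\sigma\tau=0\}$ we have
\begin{equation}\label{local}
 \phi f^s\,dx\wedge dy
 =H(\sigma,\tau)\,\sigma^{\nu}\tau^{\nu'}\,d\sigma\wedge d\tau ,
\end{equation}
where $H$ is holomorphic and $\nu,\nu'$ are the orders along $\sigma=0$ and
$\tau=0$. (An axis which is not one of the $E_k$ gets the exponent $0$.)

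Given integers $0\le j_i<m_i$, put $\xi_i=(j_i+1)/m_i$. On the surface $V$
given by $z_i^{m_i}=f_i(x,y)$, $1\le i\le r$, the form
\[
 \phi f^{\xi-1}dx\wedge dy=\phi\prod_i z_i^{\,j_i+1-m_i}\,dx\wedge dy
\]
is single valued. The \emph{ideal of quasiadjunction} $\cA(j|m)$ is the set
of $\phi\in\cO$ for which it is holomorphic on a resolution of $V$. The
following description is well known (cf. \cite{Hodge}).

\begin{prop}\label{dictionary}
A nonzero germ $\phi$ lies in $\cA(j|m)$ if and only if
$\nu_k(\xi-1,\phi)>-1$ for every exceptional $E_k$.
\end{prop}

\begin{proof}
For strict transforms the inequality holds because $\xi_i>0$. Choose a
resolution of $V$ which maps to $Y$. The form can have poles only along
curves $F$ lying over $\cC$. By (\ref{local}) it is locally the product of
$H\sigma^{\nu+1}\tau^{\nu'+1}$ and
$\frac{d\sigma}{\sigma}\wedge\frac{d\tau}{\tau}$. The second factor has at
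most a simple pole along $F$. If all $\nu_k>-1$, the first factor vanishes
along $F$, and the product has no pole. If some $\nu_k\le-1$, take $F$
mapping onto $E_k$. Then the second factor does have a pole along $F$, and
the first does not vanish along $F$.
\end{proof}

Let $\cU=[0,1)^r$ and let $\cA$ be an ideal of quasiadjunction. By
Proposition \ref{dictionary}, the condition $\cA\subseteq\cA(j|m)$ is
described in $\cU$ by the \emph{polytope of quasiadjunction}
\[
 \cP(\cA)=\{\xi\in\cU:\ \nu_k(\xi-1,\phi)>-1
 \text{ for all }\phi\in\cA\setminus\{0\},\ E_k\text{ exceptional}\}.
\]
For each $k$ only a germ $\phi$ with the least $e_k(\phi)$ matters, so there
are finitely many inequalities. The \emph{faces of quasiadjunction} are the
faces of the boundaries in $\cU$ of these polytopes. At a point of such a
face all the inequalities hold weakly and one of them is an equality. Hence,
if $\xi$ lies on a face and $s=\xi-1$, then all $s_i\ge-1$, and there are a
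germ $\phi\neq0$ and an exceptional curve $E_k$ such that
\begin{equation}\label{face}
 \nu_k(s,\phi)=-1,\qquad
 \nu_l(s,\phi)\ge-1\ \text{ for every component }E_l\text{ of }\pi^{-1}(\cC).
\end{equation}

\section{Residues and Bernstein polynomials}\label{residues}

The \emph{Bernstein ideal} $\cB$ of $f_1,\dots,f_r$
(cf. \cite{Sabbah}, \cite{Gyoja}) consists of those
$b\in\C[s_1,\dots,s_r]$ which satisfy an equation
\begin{equation}\label{functional}
 b(s)f^s=P(s)f^{s+1}.
\end{equation}
Here $P(s)$ is a differential operator in $x,y$ with coefficients in
$\cO[s_1,\dots,s_r]$.

\begin{thm}[Cassou-Nogu\`es and Libgober]\label{main}
Let $L_1=0,\dots,L_n=0$ be the distinct hyperplanes spanned by the
$(r-1)$-dimensional faces of quasiadjunction of $\cC$. Then every $b\in\cB$
is divisible by $\prod_{j=1}^n L_j(s_1+1,\dots,s_r+1)$.
\end{thm}

\begin{proof}
Each of these faces is Zariski dense in its hyperplane, and the $L_j$ are
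pairwise coprime. So it is enough to show that $b(s)=0$ whenever $s+1$ lies
on a face. Fix such an $s$, choose $\phi$ and $E=E_k$ as in (\ref{face}), and
put $\omega=\phi f^s dx\wedge dy$.

\smallskip
\emph{Step 1: the Leibniz rule.} Moving all derivatives to the left, write
the operator $\phi P(s)$ as $h+\partial_xQ_1+\partial_yQ_2$, where $h\in\cO$
and $Q_1,Q_2$ are differential operators. Multiplying (\ref{functional}) by
$\phi\,dx\wedge dy$ gives
\begin{equation}\label{leibniz}
 b(s)\,\omega=hf^{s+1}dx\wedge dy+d\eta,
\end{equation}
where $\eta=Q_1(f^{s+1})\,dy-Q_2(f^{s+1})\,dx$ has coefficients in
$\cO[1/f]\,f^s$.

\smallskip
\emph{Step 2: one Laurent coefficient.} The curve $E$ is created by blowing
up a point. By induction on the number of blow-ups, there are local
coordinates $x',y'$ centered at this point in which $x$ and $y$ are
polynomials without constant term. Put $x'=u$, $y'=ut$. Then $t$ is an affine
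coordinate on $E\cong\PP^1$, and near all but finitely many points of $E$ the
functions $u,t$ are coordinates on $Y$ with $E=\{u=0\}$.

Since $x,y\in u\,\C[u,t]$, every germ in $\cO$ becomes a power series in $u$
with coefficients in $\C[t]$. Let $q_i(t)u^{a_{i,k}}$ be the leading term of
$f_i$, and put $\rho=\prod_i q_i(t)^{s_i}$. The number $N=\sum_i a_{i,k}s_i$
is an integer because $\nu_k(s,\phi)=-1$. By the binomial series,
\[
 f^s=\rho\,u^N\bigl(1+R_1(t)u+R_2(t)u^2+\cdots\bigr),\qquad R_j\in\C(t).
\]
Thus all the forms in (\ref{leibniz}) expand in Laurent series in $u$ with
coefficients in $\rho\cdot\C(t)$.

Compare the coefficients of $u^{-1}du\wedge dt$ in (\ref{leibniz}). The
coefficient $w(t)$ of $\omega$ is not identically zero, since $\omega$ has
order exactly $-1$ along $E$. The form $hf^{s+1}dx\wedge dy$ contributes
nothing, since all $s_i+1\ge0$. Finally, if $\eta=A\,du+B\,dt$, then
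$d\eta=(\partial_uB-\partial_tA)\,du\wedge dt$, and $\partial_uB$ has no term
in $u^{-1}$. Denoting by $g$ the coefficient of $u^{-1}$ in $-A$, we obtain
\begin{equation}\label{exact}
 b(s)\,w\,dt=dg,\qquad g\in\rho\cdot\C(t).
\end{equation}

\smallskip
\emph{Step 3: counting orders.} The form $w\,dt$ is the Poincar\'e residue of
$\omega$ along $E$, so it can be computed in any coordinates. At an arbitrary
point of $E$ use (\ref{local}) with $E=\{\sigma=0\}$. This gives
$w\,dt=H(0,\tau)\tau^{\nu'}d\tau$, and $\nu'\ge-1$ by (\ref{face}). Hence
$w\,dt$ has order at least $-1$ at every point of $E$.

Suppose that $b(s)\ne0$. By (\ref{exact}), $g$ is a nonconstant function of
the form $\mathrm{const}\cdot\prod_p(t-p)^{\alpha_p}$, a finite product with
real exponents. Its orders at the points of $E$ are the $\alpha_p$ and, at
infinity, $-\sum\alpha_p$. They add up to zero and are not all zero. So at
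some point $g$ has an order $\alpha<0$, and there $dg$ has order
$\alpha-1<-1$. This contradicts (\ref{exact}).
\end{proof}

\begin{remark}\label{sides}
The theorem remains true if the sides $\xi_i=0$ of $\cU$ are also counted as
faces. Indeed, let $s_i=-1$. Near a general point of $f_i=0$ the right side
of (\ref{functional}) is holomorphic, while $f^s$ has a pole. Hence $b(s)=0$,
and $s_i+1$ divides $b$.
\end{remark}

\begin{example}
Let $f_1=x^2+y^3$ and $f_2=x^3+y^2$ (cf. \cite[Section 4]{CNL}). One of the
exceptional curves has the chart $x=u^3t$, $y=u^2t$, in which
\[
 f_1=u^6t^2(1+t),\qquad f_2=u^4t^2(1+u^5t),\qquad
 dx\wedge dy=u^4t\,du\wedge dt .
\]
For $\phi=y^j$ the form $\omega$ has order $-1$ along this curve when
$6s_1+4s_2+2j+5=0$, and then
\[
 w\,dt=t^{-s_1-3/2}(1+t)^{s_1}dt .
\]
The orders at $0,-1,\infty$ are $-s_1-\frac32$, $s_1$, $-\frac12$. All of
them are at least $-1$ if $-1\le s_1\le-\frac12$. Step 2 requires only that
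$f^{s+1}dx\wedge dy$ have nonnegative order along the curve, and this order
is $9-2j$. So the argument applies for $0\le j\le4$. By symmetry and
Remark \ref{sides}, every $b\in\cB$ is divisible by
\[
 (s_1+1)(s_2+1)\prod_{l=5,7,9,11,13}(6s_1+4s_2+l)(4s_1+6s_2+l).
\]
This accounts for all twelve factors of the generator computed by Leykin
(cf. \cite{CNL}). The four factors with $l=11,13$ are not given by
Theorem \ref{main}, since the corresponding lines miss $\cU$.
\end{example}

\begin{remark}
Steps 2 and 3 use the fact that $E$ is a projective line, so the argument is
particular to plane curves. For the analogue of Theorem \ref{main} in higher
dimensions we refer to \cite{BVV}.
\end{remark}

\end{document}
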